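\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}

\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ch}{ch}
\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\bG}{\mathbb G}
\newcommand{\bT}{\mathbb T}
\newcommand{\bV}{\mathbb V}
\newcommand{\be}{\mathbf e}
\newcommand{\bd}{\mathbf d}
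\newcommand{\br}{\mathbf r}
\newcommand{\fo}{\mathfrak o}
\newcommand{\oK}{\overline K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cU}{\mathcal U}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\ex}{\mathrm{ex}}

\begin{document}

\title[Linear degenerations and complete intersections]
{Linear degenerations of flag varieties: a characterization by local complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Linear degenerations of flag varieties are defined by varying a representation of an equi-oriented quiver of type $A$. We show that they are characterized by their singularities. For a partial flag variety of Picard number at least two whose steps are all at least three, a flat degeneration with its Pl\"ucker polarization is linear if and only if its special fibre is a reduced local complete intersection. Thus the mf-degenerate flag variety is the deepest such degeneration, and the PBW degenerate flag variety is the deepest irreducible one. We determine exactly for which flag types of Picard number at least two the statement holds for irreducible special fibres. Finally, we prove that a degeneration of the variety of complete flags in $\bC^N$, $N\ge5$, is linear if and only if it and all its projections to partial flag varieties have reduced local complete intersection special fibres.
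\end{abstract}
\maketitle

\section{Introduction}
Flag varieties have a great many flat degenerations, among them the Gr\"obner, toric and weighted PBW degenerations (see e.g. \cite{FFFM,Fe}). The representation theory of quivers singles out a finite collection of them, the linear degenerations of Cerulli Irelli, Fang, Feigin, Fourier and Reineke \cite{CFFFR1,CFFFR2}, which grew out of \cite{CFR1}. These are defined by a construction. Our aim is to find the geometric property that distinguishes them from all other degenerations. We first fix the setting.

Let $V=\bC^N$ and $\be=(e_1,\dots,e_n)$ with $0=e_0<e_1<\dots<e_n<e_{n+1}=N$. The numbers $s_i=e_i-e_{i-1}$, $1\le i\le n+1$, are the \emph{steps} of $\be$. Let $\Fl$ be the variety of flags $U_1\subset\dots\subset U_n\subset V$ with $\dim U_i=e_i$, and let $L_i=\det U_i^*$ be its Pl\"ucker line bundles. Put $\fo=\bC[[t]]$ and $K=\bC((t))$.

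\begin{definition}
A \emph{degeneration} of $\Fl$ is a flat projective $\fo$-scheme $\cX$ with line bundles $\cL_1,\dots,\cL_n$ whose tensor product is ample, together with an identification of the generic fibre with $(\Fl_K,L_1,\dots,L_n)$. It is an \emph{lci degeneration} if its special fibre $X$ is a reduced local complete intersection.
\end{definition}

Every flat limit of $\Fl$ in $\prod_i\bP(\wedge^{e_i}V)$ under linear changes of the Pl\"ucker coordinates is the special fibre of a degeneration. No group action and no tautological bundles on $\cX$ are assumed.

Let $R_\bd$ be the space of representations $M=(f_1,\dots,f_{n-1})$ of the quiver $1\to\dots\to n$ of dimension vector $\bd=(N,\dots,N)$. The quiver Grassmannian $\Gr_\be(M)\subset\prod_i\Gr(e_i,V)$ is defined by the conditions $f_i(U_i)\subset U_{i+1}$. Write $r_{i,j}$ for the rank of $f_{j-1}\cdots f_i$, and put
\[
r^1_{i,j}=N-e_j+e_i,\qquad r^2_{i,j}=N-1-e_j+e_i\qquad(i<j).
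\]
By \cite[Theorem A]{CFFFR2}, the family of the $\Gr_\be(M)$ is flat exactly over the open set $U_{flat}=\{\br\ge\br^2\}$, and a fibre over $U_{flat}$ is irreducible exactly if $\br\ge\br^1$. The fibres for $\br^1$ and $\br^2$ are the PBW degenerate and the mf-degenerate flag varieties. We call a degeneration \emph{linear} if, after extracting a root of $t$, it is isomorphic to $\Gr_\be(\cM)$ with its Pl\"ucker line bundles, for an arc $\cM\colon\Spec\fo\to U_{flat}$.

We say that $\be$ is \emph{wide} if
\[
s_i,s_{i+1}\ge2\quad\text{and}\quad(s_i,s_{i+1})\ne(2,2)\qquad\text{whenever }2\le e_i\le N-2.
\]
For example, $\be$ is wide if all steps are at least three. Our main result is the following classification.

\begin{thma}
Let $n\ge2$, let $\be$ be wide, and let $\cX$ be a degeneration of $\Fl$. If $(e_1,e_n)=(1,N-1)$, assume that $X$ is irreducible. Then $\cX$ is an lci degeneration if and only if it is linear.
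\end{thma}

So in this range only finitely many special fibres occur. All of them degenerate further to the mf-degenerate flag variety, and the irreducible ones degenerate to the PBW degenerate flag variety. These two varieties were known to be extremal within the family over $R_\bd$ \cite{CFFFR1,CFFFR2}; see \cite{CFR2} for the irreducible locus for other Dynkin quivers. Theorem A shows that they are extremal among all lci degenerations.

The condition on the steps cannot be weakened.

\begin{thmb}
If $n\ge2$ and $\be$ is not wide, then $\Fl$ has an lci degeneration with irreducible special fibre which is not linear.
\end{thmb}

In particular, complete flags need a further hypothesis. For a non-empty subset $J\subset\{1,\dots,n\}$ let $\Fl_J$ be the variety of flags $(U_j)_{j\in J}$. We call an lci degeneration $\cX$ \emph{hereditarily lci} if every projection $\Fl_K\to(\Fl_J)_K$ extends to a morphism from $\cX$ to an lci degeneration $\cX_J$ of $\Fl_J$, compatibly with the line bundles $\cL_j$, $j\in J$.

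\begin{thmc}
Suppose that no $e_i$ equals $N/2$, or that $|e_j-N/2|\ge2$ for some $j$. Then a degeneration of $\Fl$ is linear if and only if it is hereditarily lci. This applies to complete flags for every $N\ge5$.
\end{thmc}

We do not treat non-reduced special fibres, and we do not classify the non-linear degenerations of Theorem B.

The closest earlier classification results concern smooth special fibres: the rigidity theorems of Hwang and Mok \cite{HM}, of Weber and Wi\'sniewski \cite{WW}, and of Li \cite{Li}. From \cite{HM} we borrow the idea of following lines into the special fibre, but we follow all lines and record the result in norms, as in \cite{GI}. The proof has two parts. First, Chern numbers of the tangent complex show that each $\cL_i$ comes from a lattice in $V_K$. This makes $\cX$ a normalized variant of a Mustafin degeneration \cite{Ha,HZ}. Second, we compare the tangent complex of $\cX$ with the virtual tangent complex of the quiver Grassmannian of these lattices, and deduce that the two schemes coincide.

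The plan of the paper is the following. Section \ref{Sec:Methods} collects the facts we need on quiver Grassmannians and norms. In Section \ref{Sec:Lattices} we construct the lattices. Theorems A, B and C are proved in Sections \ref{Sec:A}, \ref{Sec:B} and \ref{Sec:C}.

\section{Methods from quivers and norms}\label{Sec:Methods}

\subsection{The fibres over the flat locus}
Replacing $V$ by $V^*$, subspaces by their annihilators and maps by their transposes reverses the sequence of steps. It preserves all the notions above, and we refer to it as \emph{duality}.

The next statement is \cite[Theorem A(b)]{CFFFR1} for complete flags. We include a proof for arbitrary $\be$.

\begin{proposition}\label{reduced}
For $M\in U_{flat}$ the scheme $\Gr_\be(M)$ is a reduced local complete intersection.
\end{proposition}

\begin{proof}
It is the zero scheme of a section of a vector bundle on $\prod_i\Gr(e_i,V)$ and has the expected codimension, so it is a local complete intersection. Reducedness is open in flat proper families. It therefore suffices to find a smooth point on each irreducible component when $\br=\br^2$. We take for $f_l$ the projection which kills the basis vectors $v_p$ with $e_l\le p\le e_{l+1}$.

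Let $U_{i,j}$ be the indecomposable representation with support $[i,j]$. By \cite[Theorem 5]{CFFFR2}, each component is the closure of the set of subrepresentations isomorphic to some $E=P\oplus\bigoplus_{(i,j)\in\mathcal A}U_{i,j-1}$. Here $P$ is projective, and $\mathcal A$ is a set of pairs $1\le i<j\le n$ with no two distinct elements $(i,j),(k,l)$ satisfying $i\le k<j\le l$. A point $E\subset M$ is smooth if $\Ext^1(E,M/E)=0$, since the tangent space $\Hom(E,M/E)$ then has the expected dimension. This vanishing means that
\begin{equation}\label{surj}
E_j\longrightarrow M_j/f_{j-1}\cdots f_i(M_i)=\langle v_{e_i},\dots,v_{e_j}\rangle
\end{equation}
is onto for all $(i,j)\in\mathcal A$. These are open conditions on $\Hom(E,M)$, as is injectivity. So it is enough to satisfy each of them by some homomorphism.

Fix $(i,j)\in\mathcal A$. By the condition on $\mathcal A$, the map $E_i\to E_l$ is injective for $i<l<j$ and has a one-dimensional kernel for $l=j$. Consider the indecomposable summands of $E$ whose support contains $j$ and starts after $i$. There are $e_j-e_i+1$ of them, and for $l<j$ at most $e_l-e_i$ of them start at or before $l$. Again by the condition on $\mathcal A$, they are projective, except possibly for one which starts at $j$. Order them by their starting vertex, with the exceptional one last, and send their generators to $v_{e_i},\dots,v_{e_j}$. Send all other summands to zero. This is a homomorphism, because $f_j(v_{e_j})=0$ if $j<n$. A generator at a vertex $l<j$ goes to some $v_p$ with $p<e_l$, which is fixed by $f_l,\dots,f_{j-1}$. Hence \eqref{surj} is onto.
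\end{proof}

\subsection{Models and norms}
A \emph{model} of a smooth projective $K$-variety is a flat projective $\fo$-scheme with this generic fibre. A model with reduced special fibre is normal, and it stays normal when a root of $t$ is extracted. Every model acquires a reduced special fibre after extracting a root of $t$ and normalizing. We extract roots of $t$ whenever convenient and keep the notation $\fo$, $K$.

Let $\oK$ be the field of Puiseux series. Norms on $\oK$-vector spaces are ultrametric and take values in $|\oK|$. A \emph{lattice norm} is a norm with an orthonormal basis. Lattice norms induce lattice norms on subspaces, quotients, duals and exterior powers.

\begin{lemma}\label{galois}
Let $W$ be a finite-dimensional $K$-vector space. A Galois invariant norm $\nu$ on $W_{\oK}$ is a lattice norm.
\end{lemma}

\begin{proof}
Since $K$ is complete and discretely valued, $\nu|_W$ has an orthogonal basis \cite[Section 2.4]{BGR}. Let $w=\sum_{j=0}^{r-1}t^{j/r}w_j$ with $w_j\in W$. Each summand is a $\bC$-linear combination of conjugates of $w$, so $\nu(w)=\max_j\nu(t^{j/r}w_j)$. It follows that the basis stays orthogonal over $\oK$, where it can be rescaled.
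\end{proof}

Let $\cL$ be a line bundle on a model $\cX$. A $\oK$-point of $\cX$ extends over the valuation ring of $\oK$. This defines a norm on the fibres of $\cL$ and $\cL^{-1}$ at that point.

\begin{lemma}\label{isometry}
Let $\cY$ and $\cX$ be models with line bundles $\cL'$ and $\cL$, where $\cY$ is normal and $\cL$ is ample. Let $g\colon\cY_K\to\cX_K$ be a morphism with an isomorphism $g^*\cL_K\simeq\cL'_K$ which is an isometry at all $\oK$-points. Then $g$ extends to $\cY\to\cX$, and $g^*\cL\simeq\cL'$.
\end{lemma}

\begin{proof}
Every closed point of the special fibre of $\cY$ is the reduction of a $\oK$-point. By normality, a section of a line bundle over $\cY_K$ therefore extends to $\cY$ if and only if its norm is at most $1$ everywhere. Finitely many such sections generate if and only if the maximum of their norms is $1$ everywhere. Apply this to the pullbacks of generators of $H^0(\cX,\cL^k)$, where $\cL^k$ is very ample.
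\end{proof}

The same criterion shows that a line bundle on a normal model is determined by its generic fibre and its norms.

\section{Construction of the lattices}\label{Sec:Lattices}
Let $\cX$ be a degeneration of $\Fl$ with reduced special fibre, and put $\cL=\bigotimes_i\cL_i$.

\subsection{Lines}
An \emph{$i$-line} in $\Fl$ is obtained by fixing all $U_j$ with $j\ne i$ and letting $U_i$ vary in a pencil $A\subset U_i\subset B$. Here $U_{i-1}\subset A$, $B\subset U_{i+1}$, $\dim A=e_i-1$ and $\dim B=e_i+1$. For a flag $x\in\Fl(\oK)$, the bundle $\cL_i^{-1}$ defines a norm on the line $\wedge^{e_i}U_i$.

\begin{lemma}\label{lines}
This norm depends only on $U_i$. The resulting function $\|\cdot\|_i$ on the decomposable vectors of $\wedge^{e_i}V_{\oK}$ is Galois invariant, and it is a lattice norm on every linear subspace consisting of decomposable vectors.
\end{lemma}

\begin{proof}
Take a $j$-line, which we may assume to be defined over $K$, and normalize its closure in $\cX$. The special fibre has degree one with respect to the ample pullback of $\cL$ and has no embedded points, so it is integral. Its arithmetic genus is zero. Hence the normalization is $\bP^1_\fo$, and $\cL_i$ pulls back to $\cO(\delta_{ij})$.

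For $j\ne i$ this shows that the norm on $\wedge^{e_i}U_i$ is constant along $j$-lines. Two flags with the same $U_i$ are joined by a chain of such lines, which proves the first claim. For $j=i$ it shows that $\|\cdot\|_i$ is a norm on each plane of decomposable vectors, and hence on each linear space of them. Galois invariance is clear, and Lemma \ref{galois} applies.
\end{proof}

\subsection{Quadrics}
Let $2\le e_i\le N-2$. Subspaces $C\subset D\subset V_{\oK}$ of dimensions $e_i-2$ and $e_i+2$ define a four-dimensional quadric $Z=\Gr(2,D/C)\subset\Gr(e_i,V_{\oK})$. Fix a generator $\gamma$ of $\det C$. We call $Z$ \emph{good} if there is a lattice norm on $D/C$ which induces the function $w\mapsto\|\gamma\wedge w\|_i$ on the decomposable vectors of $\wedge^2(D/C)$.

We use Fujita's inequality \cite[(4.2)]{Fu}: for an ample line bundle $L$ on an integral projective variety $Y$ of dimension $d$,
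\begin{equation}\label{fujita}
\dim\mathrm{Bs}|L|<d+L^d-h^0(Y,L),\qquad\text{where }\dim\emptyset=-1.
\end{equation}

\begin{lemma}\label{quadric}
Let $\cZ$ be a model of a smooth four-dimensional quadric with reduced special fibre, and let $\cL$ be an ample extension of $\cO(1)$. Then $\cL$ embeds $\cZ$ into $\bP^5_\fo$ as a hypersurface $\sum_{k=1}^6t^{c_k}x_k^2=0$ with $0=c_1=c_2\le\dots\le c_6$.
\end{lemma}

\begin{proof}
The sections of $\cL$ restrict to a six-dimensional space $W$ of sections on the special fibre $Z_0$, which has degree two. We claim that $W$ has no base points. If $Z_0$ is integral, this follows from \eqref{fujita}.

Otherwise $Z_0=Z_1\cup Z_2$, with both components of degree one. They meet in a divisor, because a flat limit of an irreducible projective variety is connected in codimension one. Take a non-zero element of $W$ vanishing on $Z_1$. On the normalization of $Z_2$ its divisor has degree one, so it equals a fixed prime divisor lying over $Z_1\cap Z_2$. Such an element is therefore unique up to a scalar. Thus $W$ restricts to a space of dimension at least five on $Z_1$, which has no base points by \eqref{fujita}. The same holds on $Z_2$.

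We obtain a finite birational morphism from $\cZ$ onto a quadric in $\bP^5_\fo$. Its equation can be diagonalized, with exponents $0=c_1\le\dots\le c_6$. If $c_2>0$, then $x_1^2$, and hence $x_1$, vanishes on $Z_0$, which is false. So the image has reduced special fibre. It is thus normal, and the morphism is an isomorphism.
\end{proof}

If $\cX$ is an lci degeneration, then $\cX\to\Spec\fo$ is a flat local complete intersection morphism. Its tangent complex $\bT$, the dual of the cotangent complex, is locally a complex of vector bundles in degrees $0$ and $1$. On the generic fibre it is the tangent bundle of $\Fl$.

\begin{lemma}\label{good}
Let $\cX$ be an lci degeneration and let $s_i,s_{i+1}\ge2$. Suppose that $s_i\ne s_{i+1}$, or that $n\ge2$ and $s_i=s_{i+1}\ge3$. Then every quadric $Z=\Gr(2,D/C)$ is good.
\end{lemma}

\begin{proof}
Lift $Z$ to $\Fl$ by fixing the $U_j$, $j\ne i$, with $U_{i-1}\subset C$ and $D\subset U_{i+1}$. After extracting a root of $t$, the normalization $\cZ$ of its closure in $\cX$ has reduced special fibre, so Lemma \ref{quadric} applies.

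Suppose that $c_6=0$. Then $\|\gamma\wedge w\|_i$ is given by a lattice in $\wedge^2(D/C)$ on which a multiple of the Pl\"ucker form is unimodular. Over $\oK$ such lattices form one orbit under $\mathrm{SO}_6$ and scalars, and $\mathrm{SL}_4(\oK)\to\mathrm{SO}_6(\oK)$ is onto. So the lattice is an exterior square, and $Z$ is good.

Suppose that $c_6>0$. Choose a plane $\Pi\subset Z$ through a point which specializes to $(0:\dots:0:1)$. The reflection $x_6\mapsto-x_6$ takes $\Pi$ to a plane $\Pi'$ of the other family. It preserves the limit of $\Pi$, since that limit contains $(0:\dots:0:1)$. The closures of $\Pi$ and $\Pi'$ thus give two morphisms $\bP^2_\fo\to\cX$ which agree on the special fibre, up to an automorphism of $\bP^2$. Chern numbers of a perfect complex are constant in families. Applying this to $\bT$, we get
\begin{equation}\label{ch2}
\int_\Pi\ch_2(T_{\Fl})=\int_{\Pi'}\ch_2(T_{\Fl}).
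\end{equation}

In $K$-theory $T_{\Fl}=\sum_{p<q}W_p^*W_q$, where $W_p=U_p/U_{p-1}$. On a plane in $Z$ we have $W_i=s_i+\xi$ and $W_{i+1}=s_{i+1}-\xi$, and the other $W_p$ are trivial. Here $\xi=\cO(-1)-1$ for one family and $\xi=1-\cO(1)$ for the other. So $\ch\xi=-h+\epsilon h^2/2$, where $h$ is the class of a line and the sign $\epsilon=\pm1$ records the family. Hence
\[
\int\ch_2(T_{\Fl})=\int\ch_2(s_{i+1}\xi^*-s_i\xi-\xi\xi^*)=1+\epsilon\,\frac{s_{i+1}-s_i}2 .
\]
This contradicts \eqref{ch2} if $s_i\ne s_{i+1}$.

In the remaining case we may assume $i<n$, by duality. As $s_{i+1}\ge3$, we can let $U_{i+1}$ vary in a pencil all of whose members contain $D$. This embeds $Z\times\bP^1$ into $\Fl$. By Lemma \ref{lines}, the norm of $\cL$ on this product is the product of a norm on $Z$ coming from $\cZ$ and a lattice norm on $\bP^1$. By Lemma \ref{isometry}, the embedding extends to $\cZ\times\bP^1_\fo\to\cX$. As before, $\ch_3(T_{\Fl})$ must have the same integral over $\Pi\times\bP^1$ and $\Pi'\times\bP^1$. With $\eta=\cO_{\bP^1}(-1)-1$ we now have
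\[
W_i=s_i+\xi,\qquad W_{i+1}=s_{i+1}-\xi+\eta,\qquad W_{i+2}=s_{i+2}-\eta .
\]
Only terms involving both factors contribute to $\ch_3$, and their sum is $\xi^*\eta-\xi^*\eta+\xi^*\eta=\xi^*\eta$. The integral is $-\epsilon/2$, again a contradiction.
\end{proof}

\subsection{From quadrics to lattices}
The following local-to-global step is analogous to the reduction to three-term Pl\"ucker relations in the theory of valuated matroids \cite{DW}.

\begin{lemma}\label{global}
Suppose that $e_i\in\{1,N-1\}$, or that all quadrics $\Gr(2,D/C)$ are good. Then $\|\cdot\|_i$ is induced by a lattice norm on $V_{\oK}$.
\end{lemma}

\begin{proof}
Put $k=e_i$, and let $B\subset V_{\oK}$ have dimension $k+1$. By Lemma \ref{lines}, $\|\cdot\|_i$ is a lattice norm on $\wedge^kB\simeq B^*\otimes\det B$. It is therefore induced by a unique lattice norm $\nu_B$ on $B$. This settles the case $k=N-1$, and the case $k=1$ is contained in Lemma \ref{lines}.

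In the other cases, let $B,B'$ meet in a subspace $U$ of dimension $k$, and put $D=B+B'$. Let $C\subset U$ have codimension two, and let $\mu$ be a norm on $D/C$ as in the definition of a good quadric. On the three-dimensional space $B/C$, the quotient of $\nu_B$ and the restriction of $\mu$ have proportional exterior squares, so they are proportional. The same holds for $B'$. Hence $\nu_B|_U$ and $\nu_{B'}|_U$ induce proportional norms on $U/C$ for every $C$. Their duals are then proportional on every plane in $U^*$, and so on $U^*$. Both norms induce $\|\cdot\|_i$ on $\det U$, so $\nu_B|_U=\nu_{B'}|_U$.

Two subspaces $B$ containing a vector $v$ are joined by a chain of such subspaces in which consecutive members meet in dimension $k$. So $\nu(v)=\nu_B(v)$ is well defined. Any two vectors lie in a common $B$, hence $\nu$ is a norm. It is Galois invariant, thus a lattice norm by Lemma \ref{galois}, and it induces $\|\cdot\|_i$ by construction.
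\end{proof}

We say that $\cX$ has \emph{lattice type} if, after extracting a root of $t$, each $\|\cdot\|_i$ is induced by an $\fo$-lattice $\Lambda_i\subset V_K$. By Lemma \ref{isometry}, $\cX$ is then the normalization of the closure of $\Fl_K$ in $\prod_i\Gr(e_i,\Lambda_i)$, and the $\cL_i$ are the Pl\"ucker bundles. Lemmas \ref{good} and \ref{global} give:

\begin{theorem}\label{lattice}
If $n\ge2$ and $\be$ is wide, every lci degeneration has lattice type.
\end{theorem}

\section{The quiver equations: proof of Theorem A}\label{Sec:A}

\subsection{The excess class}
Let $\cX$ be an lci degeneration of lattice type. Rescaling a lattice does not change its Grassmannian, so we may assume $\Lambda_i\subset\Lambda_{i+1}$ and $\Lambda_i\not\subset t\Lambda_{i+1}$. The inclusions $f_i$ make $\Lambda=(\Lambda_i)$ a representation over $\fo$, and we have a finite morphism $\cX\to\Gr_\be(\Lambda)$. We want to show that it is an isomorphism. The difficulty is that $\Gr_\be(\Lambda)$ is not known to be flat.

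Let $\bG_j=\prod_{i\le j}\Gr(e_i,\Lambda_i)$, with tautological subbundles $\cU_i$ and quotients $\cQ_i$. Let $\Fl_j$ be the variety of flags $(U_1,\dots,U_j)$, and let $\cX_j$ be the normalization of the closure of $(\Fl_j)_K$ in $\bG_j$. Thus $\cX_n=\cX$ and $\cX_1=\bG_1$. The $f_i$ define a section of $\cN_j=\bigoplus_{i<j}\Hom(\cU_i,\cQ_{i+1})$. On its zero scheme, its differential is the complex
\[
\bV_j=\Bigl[\;\bigoplus_{i\le j}\Hom(\cU_i,\cQ_i)\longrightarrow\cN_j\Bigr],\qquad(\varphi_i)\mapsto(f_i\varphi_i-\varphi_{i+1}f_i),
\]
placed in degrees $0,1$. We omit pullbacks from the notation, and all tangent and canonical sheaves are relative to $\fo$. Functoriality of the cotangent complex gives a map $\bT\to\bV_n$ on $\cX$. Its cone $\cC$ is perfect and is acyclic on the generic fibre.

Let $S$ be a smooth $\fo$-scheme with special fibre $S_0$. A perfect complex on $S$ which is acyclic on the generic fibre has a class $\sum_p(-1)^{p+1}[H^p]$ in $K_0(S_0)$, where each $H^p$ is filtered by powers of $t$. This class is additive in triangles and commutes with pullback along morphisms of smooth $\fo$-schemes.

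A point $x\in\Fl(K)$ extends to $\Spec\fo\to\cX$. Let $m(x)\in\mathbb Z$ be the class of the pullback of $\cC$. A $j$-line $\ell$ over $K$ extends to $\bP^1_\fo\to\cX$. Let $\lambda_j(\ell)$ be the degree of the class of the pullback of $\cC$ in $K_0(\bP^1)$.

\begin{lemma}\label{constant}
The number $m=m(x)$ is independent of $x$. If $s_2,\dots,s_n\ge2$, then $\lambda_j=\lambda_j(\ell)$ is independent of $\ell$.
\end{lemma}

\begin{proof}
For $x\in\ell$, the number $m(x)$ is the rank of the class on $\ell$. Since $\Fl(K)$ is connected by chains of lines, $m$ is constant.

A $j$-line is a flag $\dots\subset U_{j-1}\subset A\subset B\subset U_{j+1}\subset\cdots$. Under our hypothesis its members are distinct, except that $A$ may be $0$ and $B$ may be $V_K$. Two such flags are joined by a chain of pencils, each of which moves a single member. If $A$ or $B$ moves, the lines lie in a plane. If some $U_i$ moves, they form one ruling of a surface $\bP^1\times\bP^1$. The closure of this plane or surface in $\bG_n$ is $\bP^2_\fo$ or $\bP^1_\fo\times\bP^1_\fo$. It lifts to $\cX$, because it is normal and $\cX\to\bG_n$ is finite. A class on $\bP^2$ has the same degree on all lines, and a class on $\bP^1\times\bP^1$ has the same degree on all lines of a ruling.
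\end{proof}

A \emph{chart of level $j$} is an open subscheme $\cS\subset\cX_j$ which is smooth over $\fo$ and has non-empty irreducible special fibre. Its \emph{excess class} $\ex(\cS)\in K_0(\cS_0)$ is the class of the cone of $T_\cS\to\bV_j$. We say that $\cS$ contains a $j$-line of $\Fl_j$ if it contains the image of the corresponding $\bP^1_\fo$. By Zariski's main theorem, a quasi-finite separated morphism from a smooth $\fo$-scheme to $\bG_j$, which on generic fibres is an open immersion into $(\Fl_j)_K$, lifts to an open immersion into $\cX_j$.

Taking determinants, we obtain the equalities
\begin{equation}\label{omega}
\omega_\cX=t^m\,(\omega_{\bG_n}\otimes\det\cN_n),\qquad
\omega_\cS=t^{\rk\ex(\cS)}\,(\omega_{\bG_j}\otimes\det\cN_j)
\end{equation}
of invertible sheaves of rational top forms. Indeed, by normality it suffices to check them along each component of the special fibre. Each component has a smooth point, and an $\fo$-point passes through it.

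\subsection{Recognizing the zero scheme}
The next lemma is a form of the duality argument behind Kunz's theorem that almost complete intersections are not Gorenstein \cite{Ku}.

\begin{lemma}\label{trace}
Let $W$ be smooth over $\fo$. Let $Z\subset W$ be the zero scheme of a section of a vector bundle $\cN$ of rank $r$, and assume that the section is regular on $W_K$. Let $Y$ be flat over $\fo$ and Gorenstein, and let $\pi\colon Y\to Z$ be finite and an isomorphism over $K$. If the adjunction isomorphism over $K$ extends to $\omega_Y\simeq\pi^*(\omega_W\otimes\det\cN)$, then $\pi$ is an open and closed immersion.
\end{lemma}

\begin{proof}
Finite duality, and a map from the Koszul complex to a resolution of $\cO_Z$, give
\[
\pi_*\omega_Y=\mathcal{E}xt^r_W(\pi_*\cO_Y,\omega_W)\to\mathcal{E}xt^r_W(\cO_Z,\omega_W)\to(\omega_W\otimes\det\cN)|_Z .
\]
After twisting, this is an $\cO_Z$-linear map $\tau\colon\pi_*\cO_Y\to\cO_Z$ which is the identity over $K$. As $Y$ is flat, $\tau(1)$ pulls back to $1$ on $Y$, so it is a unit near $\pi(Y)$. There the map $\cO_Z\to\pi_*\cO_Y$ is split injective. Its cokernel is a $t$-torsion summand of a $t$-torsion free module, hence zero.
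\end{proof}

For $1\le j\le n$ consider the condition
\begin{equation}\tag{$H_j$}
\rk\ex(\cS)=m\quad\text{for every chart $\cS$ of level $j$}.
\end{equation}
It holds for $j=n$ by Lemma \ref{constant}. For $j=1$ it says that $m=0$.

\begin{lemma}\label{descent}
\begin{itemize}
\item[a)] Assume $(H_j)$ and $s_2,\dots,s_n\ge2$. If a chart $\cS$ of level $j$ contains a $j$-line, then $\ex(\cS)$ has degree $\lambda_j$ on it.
\item[b)] If $m=0$, then $\cX=\Gr_\be(\Lambda)$, and $\cX$ is linear.
\end{itemize}
\end{lemma}

\begin{proof}
Assume $(H_j)$. Let $Y\subset\cX$ be the preimage of $\cS$, and put
\[
W=\cS\times\prod_{i>j}\Gr(e_i,\Lambda_i),\qquad\cN=\bigoplus_{j\le i<n}\Hom(\cU_i,\cQ_{i+1}).
\]
Let $Z\subset W$ be the zero scheme of the section of $\cN$ given by $f_j,\dots,f_{n-1}$. By \eqref{omega} and $(H_j)$ we have $\omega_Y=\omega_W\otimes\det\cN$. By Lemma \ref{trace}, $Y$ is open and closed in $Z$. In particular $\bT|_Y=[T_W\to\cN]$. This complex and $\bV_n$ have the common subcomplex $[\bigoplus_{i>j}\Hom(\cU_i,\cQ_i)\to\cN]$, with quotients $T_\cS$ and $\bV_j$. So $\cC|_Y$ is the pullback of the cone of $T_\cS\to\bV_j$. Every $j$-line of $\Fl_j$ lifts to a $j$-line of $\Fl$, and a) follows.

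For b), take $j=1$ and $\cS=\bG_1$. Then $\cX$ is open and closed in $\Gr_\be(\Lambda)$. The latter is connected: forgetting the subspaces $U_n,\dots,U_2$ one at a time gives proper surjections whose fibres are Grassmannians. So $\Gr_\be(\Lambda)=\cX$. Its special fibre has the dimension of $\Fl$, which means that $\Lambda/t\Lambda\in U_{flat}$.
\end{proof}

\subsection{Two kinds of charts}
Fix $j\ge2$, and put $a=e_{j-1}$, $c=N-e_j$. Choose a basis $v_1,\dots,v_N$ of $\Lambda_j$ such that the vectors $t^{b_k}v_k$ form a basis of $\Lambda_{j-1}$, where
\[
0=b_1\le b_2\le\dots\le b_N.
\]

\begin{lemma}\label{charts}
\begin{itemize}
\item[a)] For every chart $\cS$ of level $j-1$ there are an integer $\alpha(\cS)$ and a chart $\cS^+$ of level $j$ such that
\[
\rk\ex(\cS^+)=\rk\ex(\cS)+c\,\alpha(\cS),
\]
and $\cS^+$ contains a $j$-line on which $\ex(\cS^+)$ has degree $\alpha(\cS)$.
\item[b)] For a suitable $\cS$ we have $\alpha(\cS)=b_1+\dots+b_a$.
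\item[c)] If $c\ge2$, some chart of level $j$ contains a $j$-line on which its excess class has degree $b_2+\dots+b_{a+1}$.
\end{itemize}
\end{lemma}

\begin{proof}
a) A rational map from $\cS$ to a projective $\fo$-scheme is defined in codimension one. So, after shrinking $\cS$, the subspace $U_{j-1}$ extends to a subbundle $\widetilde\cU$ of $\Lambda_j\otimes\cO_\cS$, and $\cU_{j-1}\subset\widetilde\cU$. Let $\alpha(\cS)$ be the order of the determinant of this inclusion along $\cS_0$. Let $\cS^+\to\cS$ be the Grassmann bundle of all $\cU_j\supset\widetilde\cU$. It is a chart of level $j$, with relative tangent bundle $\Hom(\cU_j/\widetilde\cU,\cQ_j)$. The kernel of $\bV_j\to\bV_{j-1}$ is $[\Hom(\cU_j,\cQ_j)\to\Hom(\cU_{j-1},\cQ_j)]$. Therefore
\[
\ex(\cS^+)=\ex(\cS)+[\cU_{j-1}^*/\widetilde\cU^*]\cdot[\cQ_j].
\]
The class $[\cU_{j-1}^*/\widetilde\cU^*]$ comes from $\cS_0$ and has rank $\alpha(\cS)$. The bundle $\cQ_j$ has rank $c$, and it has degree one on a line in the fibre over an $\fo$-point of $\cS$.

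b) Let $\cB$ be a smooth $\fo$-scheme with irreducible special fibre and with a morphism to $\Gr(a,\Lambda_{j-1})$ which is an open immersion over $K$. We add the lower members of the flag as follows. Shrink $\cB$ so that $U_{j-1}$ extends to a subbundle of $\Lambda_{j-2}\otimes\cO_\cB$, and pass to the Grassmann bundle of its subbundles $\cU_{j-2}$. Repeat this down to $\cU_1$. The result is a smooth morphism $\cB^-\to\cB$, with $\cB^-$ locally closed in $\cB\times\bG_{j-2}$.

For $\cB=\Gr(a,\Lambda_{j-1})$, the scheme $\cB^-$ is a chart of level $j-1$. Its number $\alpha$ is the least valuation of the Pl\"ucker coordinates, in the basis $(v_k)$, of a general direct summand of $\Lambda_{j-1}$ of rank $a$. This is $b_1+\dots+b_a$.

c) Let $I=\{2,\dots,a+1\}$. Let $\cB$ be the affine space over $\fo$ with coordinates $z_{k,i}$ for $i\in I$, $k\notin I$, and put
\begin{equation}\label{ui}
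u_i=v_i+z_{1,i}\,v_1+\sum_{k\ge a+2}t^{b_k-b_i}z_{k,i}\,v_k\qquad(i\in I).
\end{equation}
The $u_i$ span a subbundle $\widetilde\cU$ of $\Lambda_j\otimes\cO_\cB$, and the $t^{b_i}u_i$ span a subbundle $\cU_{j-1}$ of $\Lambda_{j-1}\otimes\cO_\cB$. Let $\overline\cS\to\cB$ be the Grassmann bundle of all $\cU_j\supset\widetilde\cU$. Let $\cS'\subset\overline\cS$ be the open set on which the section $v_1$ of $\cQ_j$ does not vanish.

The bundle $\cU_{j-1}$ determines the $z_{k,i}$ with $k\ge a+2$. On $\cS'$, the relations $u_i=0$ in $\cQ_j$ then determine the $z_{1,i}$. Hence
\[
\cS'\to\Gr(a,\Lambda_{j-1})\times\Gr(e_j,\Lambda_j)
\]
is a monomorphism. So $T_{\cS'}$ is a subbundle of the source of
\[
\Hom(\cU_{j-1},\cQ_{j-1})\oplus\Hom(\cU_j,\cQ_j)\longrightarrow\Hom(\cU_{j-1},\cQ_j).
\]
It is the kernel over $K$, and hence it is the kernel. The image consists of the maps sending each $t^{b_i}u_i$ into the sum of $t^{b_i}\cQ_j$ and the image of $\Lambda_{j-1}$. Now $\Lambda_{j-1}\otimes\cO$ is spanned by $\cU_{j-1}$, by $v_1$, and by the $t^{b_k}v_k$ with $k\ge a+2$, for which $b_k\ge b_i$. The cokernel is therefore
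\[
\bigoplus_{i\in I}\cQ'/t^{b_i}\cQ',\qquad\cQ'=\cQ_j/\cO v_1 .
\]
Here $\cQ'$ is a vector bundle, so the cokernel has class $(b_2+\dots+b_{a+1})[\cQ']$.

The scheme $\cS=\cB^-\times_\cB\cS'$ is a chart of level $j$. Its excess class is the sum of the class just computed and the class of the cone of
\[
T_{\cB^-/\cB}\to\Bigl[\;\bigoplus_{i\le j-2}\Hom(\cU_i,\cQ_i)\to\cN_{j-1}\Bigr],
\]
which is pulled back from $\cB^-$. Fix an $\fo$-point of $\cB^-$. Since $e_j+1<N$, there are direct summands $\widetilde\cU\subset A\subset B$ of $\Lambda_j$, with $A$ and $B$ of ranks $e_j-1$ and $e_j+1$, such that $v_1\notin B+t\Lambda_j$. The corresponding $j$-line lies in $\cS$. On it $\cQ'$ has degree one, and classes from $\cB^-$ have degree zero.
\end{proof}

\subsection{Proof of Theorem A}

\begin{theorem}\label{linear}
Let $\cX$ be an lci degeneration of lattice type. Then $\cX$ is linear in each of the following cases:
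\begin{itemize}
\item[a)] $s_2,\dots,s_n\ge2$ and $(e_1,e_n)\ne(1,N-1)$;
\item[b)] $X$ is irreducible.
\end{itemize}
\end{theorem}

\begin{proof}
a) By duality we may assume $e_n\le N-2$, so that $c\ge2$ for every $j$. We show that $(H_j)$ implies $(H_{j-1})$. By Lemma \ref{descent}a) and Lemma \ref{charts},
\[
b_1+\dots+b_a=\lambda_j=b_2+\dots+b_{a+1}.
\]
Hence $b_{a+1}=b_1=0$ and $\lambda_j=0$. Now let $\cS$ be any chart of level $j-1$. The same two lemmas give $\alpha(\cS)=\lambda_j=0$, and so $\rk\ex(\cS)=\rk\ex(\cS^+)=m$. This is $(H_{j-1})$. By descending induction $(H_1)$ holds, and Lemma \ref{descent}b) applies.

b) Let $M=\Lambda/t\Lambda$, and let $r\ge1$ be the rank of its $i$-th map $\bar f_i$. The variety $X$ surjects onto each $\Gr(e_i,M_i)$. So at a general point of $X$ both $U_i$ and $U_{i+1}$ are general subspaces. The inclusion $\bar f_i(U_i)\subset U_{i+1}\cap\operatorname{im}\bar f_i$ gives
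\[
\min(r,e_i)\le\max(0,\,r-N+e_{i+1})<r,
\]
whence $N-r\le e_{i+1}-e_i$. Coranks are subadditive under composition, so $\br\ge\br^1$. Thus $\Gr_\be(\Lambda)$ is flat, and it is normal by Proposition \ref{reduced}. The finite birational morphism $\cX\to\Gr_\be(\Lambda)$ is then an isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem A]
Linear degenerations are lci by Proposition \ref{reduced}. Conversely, an lci degeneration has lattice type by Theorem \ref{lattice}. If $(e_1,e_n)=(1,N-1)$, apply Theorem \ref{linear}b). Otherwise, for $2\le i\le n$ one of $e_{i-1},e_i$ lies between $2$ and $N-2$. As $\be$ is wide, $s_i\ge2$, and Theorem \ref{linear}a) applies.
\end{proof}

\section{Non-linear degenerations: proof of Theorem B}\label{Sec:B}
We use a relative form of the classical degeneration of a variety to the cone over a hyperplane section (see \cite{Pi}). Choose $i$ with $2\le e_i\le N-2$ such that $\min(s_i,s_{i+1})=1$ or $s_i=s_{i+1}=2$. Let $F$ be the flag variety obtained by omitting $U_i$. On $F$ consider the bundle
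\[
\cE=\det U_{i-1}\otimes\wedge^{s_i}(U_{i+1}/U_{i-1})\subset\wedge^{e_i}V\otimes\cO_F,
\]
of rank $r\ge2$. In the first case $\Fl=\bP(\cE)$. In the second, $r=6$ and $\Fl\subset\bP(\cE)$ is the bundle of smooth quadrics formed by the decomposable vectors. Let $h$ be a general linear form on $\wedge^{e_i}V$, and define
\[
\cX=\{(u:y)\in\bP(\cE\oplus\cO_F)_\fo\ :\ u\text{ is decomposable},\ h(u)=ty\}.
\]
It is cut out by one equation in the first case and by two in the second. Put $\cL_i=\cO(1)$, and pull back the other $\cL_j$ from $F$. Their product is ample, and the generic fibre is $\Fl_K$.

Over the open subset of $F$ where $h|_\cE\ne0$, the fibres of $X\to F$ are projective spaces $\bP^{r-1}$, or four-dimensional quadrics of rank at least four. As $\cE^*$ is globally generated, the complement is empty or has codimension $r\ge2$, and over it the fibre dimension rises by one. It follows that $X$ has the expected dimension and is irreducible and generically reduced. So $X$ is an integral local complete intersection, and $\cX$ is flat.

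For a linear degeneration, $\Proj\bigoplus_kH^0(\cX,\cL_i^k)$ is a Grassmannian over $\fo$, and in particular smooth. In our example $\cX$ maps onto the hypersurface $\cY=\{h(u)=ty\}$ in the projective cone over $\Gr(e_i,V)$. The special fibre of $\cY$ is the cone over a general hyperplane section, which is reduced. So $\cY$ is normal. Since $\cX\to\cY$ has geometrically connected generic fibre, $\cY=\Proj\bigoplus_kH^0(\cX,\cL_i^k)$. The hyperplane section is not a linear space, because $2\le e_i\le N-2$. Hence the cone is singular, and $\cX$ is not linear. \qed

\section{Projections and complete flags: proof of Theorem C}\label{Sec:C}
Steps equal to one are now allowed, so the numbers $\lambda_j$ are not available. For two-step flags they can be replaced by a purity argument.

\begin{lemma}\label{twostep}
Let $n=2$, and let $\cX$ be an lci degeneration of lattice type. In the notation of Lemma \ref{charts}, with $j=2$, we have $b_1=\dots=b_a=0$.
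\end{lemma}

\begin{proof}
First let $c\ge2$. Consider $\cS'\subset\overline\cS$ from the proof of Lemma \ref{charts}c). The morphism $g\colon\overline\cS\to\cX$ is an open immersion on $\cS'$ and on the generic fibre. So it is \'etale outside the non-empty closed set
\[
\Sigma=\{t=0,\ v_1\in\cU_2\},
\]
which has codimension $c+1\ge3$. The cone of $T_{\overline\cS}\to g^*\bT$ is locally a complex of vector bundles in three consecutive degrees, with cohomology supported on $\Sigma$. On a regular scheme such a complex is acyclic, by the acyclicity lemma of \cite{PS} and the Auslander--Buchsbaum formula. Hence $g$ is unramified, and $\overline\cS\to\bG_2$ is quasi-finite.

If $b_{a+1}>0$, then by \eqref{ui} we can vary $z_{1,a+1}$ at a point of $\Sigma$ without changing $\cU_1$ or $\cU_2$. This contradicts quasi-finiteness. So $b_{a+1}=0$. By Lemma \ref{charts}a),b) we also get $m=c(b_1+\dots+b_a)=0$, and thus $\Lambda/t\Lambda\in U_{flat}$ by Lemma \ref{descent}b).

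Now let $c=1$. If $a=1$ there is nothing to prove. If $a\ge2$, the previous case applies to the dual degeneration and gives $\Lambda/t\Lambda\in U_{flat}$. Then $f_1$ has rank at least $r^2_{1,2}=a$ modulo $t$, which is the claim.
\end{proof}

\begin{proof}[Proof of Theorem C]
Let $\cX=\Gr_\be(\cM)$ be linear. Keeping the vertices in $J$ and composing the maps between them preserves the inequalities $\br\ge\br^2$. This gives a linear degeneration $\cX_J$ of $\Fl_J$ with a morphism $\cX\to\cX_J$, and $\cX_J$ is lci by Proposition \ref{reduced}. Since $\cX_J=\Proj\bigoplus_kH^0(\cX,\bigotimes_{j\in J}\cL_j^k)$, it is already defined before a root of $t$ is extracted.

Conversely, let $\cX$ be hereditarily lci. The function $\|\cdot\|_i$ can be computed on any $\cX_J$ with $i\in J$. Let $2\le e_i\le N-2$. If $e_i\ne N/2$, take $J=\{i\}$. If $e_i=N/2$, take $J=\{i,j\}$ with $|e_j-e_i|\ge2$. In both cases the two steps of $\Fl_J$ adjacent to $e_i$ are distinct and at least two. By Lemmas \ref{good} and \ref{global}, $\cX$ and all the $\cX_J$ have lattice type, with the same lattices.

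In particular $\cX_j=\cX_{\{1,\dots,j\}}$ is an lci degeneration. Let $m_j$ be its constant from Lemma \ref{constant}. By Lemma \ref{charts}a),b),
\[
m_j=m_{j-1}+c\,(b_1+\dots+b_a),
\]
where $a$, $c$ and the $b_k$ belong to the pair $\Lambda_{j-1}\subset\Lambda_j$. The last term vanishes by Lemma \ref{twostep}, applied to $\cX_{\{j-1,j\}}$. Since $m_1=0$, we get $m_n=0$, and $\cX$ is linear by Lemma \ref{descent}b).
\end{proof}

\end{document}
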